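# Non-classical simple subalgebras of exceptional Lie algebras in every characteristic $p>3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herpel and Stewart determined the non-classical simple subalgebras of exceptional Lie algebras in good characteristic, and decided which are maximal. We extend their results to all $p>3$ by settling type $E_8$ in characteristic $5$. There the Witt algebra $W(1;1)$ is never maximal, and the only non-classical simple subalgebras are $W(1;1)$ and the Zassenhaus algebra $W(1;2)$.

## 1. Introduction

Let $k$ be algebraically closed of characteristic $p>3$, let $G$ be an exceptional simple algebraic group over $k$, and let $\mathfrak g=\operatorname{Lie}G$. Every finite-dimensional simple Lie algebra over $k$ is of classical, Cartan or Melikyan type [PSt].

**Known results.** For good $p$, Herpel and Stewart [HS] proved the following.

- Every non-classical simple subalgebra of $\mathfrak g$ is isomorphic to $W(1;1)$.
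- A maximal subalgebra of this type exists exactly when $(G,p)$ is one of
$$(G_2,7),\quad (F_4,13),\quad (E_7,19),\quad (E_8,31),\tag{1}$$
and it is then unique up to conjugacy.
- In a restricted Witt subalgebra, $\partial$ is regular in a Levi subalgebra with irreducible root system. They list the possibilities.

Premet [P] and Premet–Stewart [PS] later classified all maximal subalgebras, again for good $p$.

The one case with $p>3$ outside these theorems is $(E_8,5)$, and it behaves differently. Premet [P, §4] found there a $74$-dimensional maximal subalgebra that is neither semisimple nor parabolic, and he excluded Melikyan subalgebras. Purslow [Pu, Ch. 3] found a subalgebra $W(1;2)$ whose $p$-closure is maximal, and began a study of $W(1;1)$. To my knowledge it remained open whether $W(1;1)$ can be maximal, and whether Hamiltonian algebras or $W(2;\underline1)$ can occur.

**New results.**

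**Theorem 1.** *Let $\mathfrak g$ have type $E_8$ and let $p=5$.*

*(a) No subalgebra isomorphic to $W(1;1)$ is maximal in $\mathfrak g$.*

*(b) Every non-classical simple subalgebra of $\mathfrak g$, restricted or not, is isomorphic to $W(1;1)$ or $W(1;2)$.*

*(c) A nilpotent element represents $\partial$ in a restricted subalgebra $W(1;1)$ if and only if it has type $A_3$, $A_4$, $2A_3$ or $A_4+A_3$.*

Combined with [HS] and Purslow's example, this removes the good-characteristic hypothesis throughout the range in which simple Lie algebras are classified.

**Theorem 2.** *Let $\mathfrak g$ be exceptional and let $p>3$.*

*(a) A non-classical simple subalgebra of $\mathfrak g$ is isomorphic to $W(1;1)$ or $W(1;2)$. The latter occurs exactly for $(E_8,5)$.*

*(b) A maximal subalgebra that is simple and non-classical exists exactly in the cases (1). It is then a Witt algebra, unique up to conjugacy.*

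*(c) Any other maximal subalgebra with non-classical simple socle is isomorphic to the $26$-dimensional algebra $\operatorname{Der}W(1;2)$. This occurs exactly for $(E_8,5)$.*

We prove Theorem 1(a) using highest weight vectors that are root elements. For Theorem 1(b), semistable reduction turns a hypothetical Hamiltonian subalgebra into a bigraded one, which we exclude by its weights. No new machine computation is used, although some cited inputs were obtained by computer. We do not determine the conjugacy classes of $W(1;2)$.

From now until §6, $G$ has type $E_8$ and $p=5$.

## 2. Preliminaries

### 2.1. Notation

Let $\kappa$ be the non-degenerate invariant form on $\mathfrak g$ with $\kappa(e_\alpha,e_{-\alpha})=1$. A *root element* is a $G$-conjugate of a root vector. A root element $v$ satisfies
$$[v,[v,z]]=-2\kappa(v,z)v\quad(z\in\mathfrak g),\qquad \dim[v,\mathfrak g]=58.\tag{2}$$

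Put $O=k[x,y]/(x^5,y^5)$, $W(2;\underline1)=\operatorname{Der}O$ and $\omega=dx\wedge dy$. The divergence-free vector fields form $H(2;\underline1)$. Its second derived algebra $H$ is simple of dimension $23$. We use the following standard facts [S].

- In $W(2;\underline1)$, the centraliser of $H$ is zero and its normaliser has dimension $27$.
- $H$ has a basis $P^iQ^j$, with $0\le i,j\le4$ and $(i,j)\ne(0,0),(4,4)$. The bracket is the Poisson bracket modulo constants.
- Give $P^iQ^j$ degree $i+j-2$. Then $H_0\cong\mathfrak{sl}_2$, and $H_{-1},\dots,H_5$ are simple $H_0$-modules of dimensions $2,3,4,5,4,3,2$.
- $H$ is generated by $H_{-1}$ and $H_1$.

Write $H_{(n)}=\bigoplus_{i\ge n}H_i$. For a subspace $U$ of a graded space, $\operatorname{gr}U$ is the span of the lowest homogeneous components of its elements. It has the same dimension as $U$.

### 2.2. Nilpotent elements

We use two facts from the classification of nilpotent orbits [LS] and the tables of adjoint Jordan blocks [U, St]. Let $e\neq0$ satisfy $e^{[5]}=0$.

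**(N1)** The element $e$ is distinguished in $\operatorname{Lie}M$ for a proper Levi subgroup $M$. Its components have types among $A_1,\dots,A_4,D_4(a_1)$. The torus $Z=Z(M)^\circ$ is a maximal torus of $G_e$.

Let $\tau$ be a cocharacter of the derived group of $M$ associated with $e$. It defines a grading $\mathfrak g=\bigoplus\mathfrak g(i)$ with $e\in\mathfrak g(2)$.

**(N2)** Unless $e$ has type $A_4+A_3$, we have $\mathfrak g_e=\operatorname{Lie}G_e\subseteq\mathfrak g(\ge0)$. Hence the normaliser of $ke$ lies in the proper parabolic subalgebra $\mathfrak g(\ge0)$.

The criterion in the next lemma comes from [HS].

**Lemma 2.1.** *If also $e\in(\operatorname{ad}e)^4\mathfrak g$, then $e$ has type $A_3$, $A_4$, $2A_3$ or $A_4+A_3$.*

*Proof.* Taking components for $Z$ and $\tau$ gives $e=(\operatorname{ad}e)^4z$ with $z\in\operatorname{Lie}M\cap\mathfrak g(-6)$. So each component of $e$ satisfies the same condition in its own simple factor. This fails for $A_1$ and $A_2$, where degree $-6$ does not occur.

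An element of type $D_4(a_1)$ is regular in $\mathfrak{so}_5\oplus\mathfrak{so}_3$. It preserves the decomposition $\mathfrak{so}_8=\mathfrak{so}_5\oplus\mathfrak{so}_3\oplus(k^5\otimes k^3)$, and its fourth adjoint power vanishes on $\mathfrak{so}_3$. So the condition fails there too. ∎

*Proof of Theorem 1(c).* In $W(1;1)$ we have $\partial^{[5]}=0$ and $(\operatorname{ad}\partial)^4(x^4\partial)=-\partial$, so Lemma 2.1 applies.

Conversely, the module $k[x]/(x^5)$ and its quotient by the constants give restricted embeddings in $\mathfrak{sl}_5$ and $\mathfrak{sl}_4$ with $\partial$ regular. Use these diagonally in Levi subalgebras of the four types. ∎

### 2.3. The orbit $A_4+A_3$

Let $f$ have type $A_4+A_3$, with its $\tau$-grading, and put $\mathfrak N=\mathfrak n_{\mathfrak g}(kf)$. The following description is due to Premet [P, Theorem 4.2 and its proof]. See also [Pu, §3.1] and the tables cited above.

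**(P1)** The largest degree in $\mathfrak g$ is $9$, and $(\operatorname{ad}f)^4\ne0$. We have $\mathfrak g_f\subseteq\mathfrak g(\ge-1)$. The group $C=(G_f\cap C_G(\tau))^\circ$ has type $A_1$ and Lie algebra $\mathfrak g_f(0)$, and $\mathfrak g_f(-1)$ is its natural module.

**(P2)** The radical $A$ of $\mathfrak g_f$ is abelian, and its normaliser $\mathfrak w$ contains $\mathfrak N$. There is an isomorphism $\mathfrak w/A\cong W(2;\underline1)$ that takes $\mathfrak g_f/A$ onto $H(2;\underline1)$ and the $\tau$-grading to the standard grading. As a $W(2;\underline1)$-module, $A\cong(O/k)^*$.

Write $z\mapsto\bar z$ for the map $\mathfrak w\to W(2;\underline1)$. It is restricted, because it is surjective and its target is centreless.

The module $(O/k)^*$ is the module of exact $2$-forms. So we may identify $A$ with $O'=\partial_xO+\partial_yO$, with action
$$[z,a]=\bar z(a)+\operatorname{div}(\bar z)\,a.\tag{3}$$
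The central element $f$ of $\mathfrak g_f$ lies in $A$ and is killed by $\partial_x,\partial_y$, so we may take $f=1$. Polynomials of degree $j$ then lie in $\mathfrak g(j+2)$. In particular:

- $A\subseteq\mathfrak g(\ge2)$.
- For $z\in\mathfrak N$, the divergence of $\bar z$ is the eigenvalue of $\operatorname{ad}z$ on $f$.

Only constants are killed by both partial derivatives, so
$$\{z\in\mathfrak g_f:[\mathfrak g_f(-1),z]=0\}=\mathfrak g_f(-1)\oplus kf.\tag{4}$$

The first assertion of the next lemma also belongs to Premet's description, which used computations of Purslow. It is central to our argument, so we give a proof by hand.

**Lemma 2.2.** *The subalgebra $\mathfrak u$ generated by $\mathfrak g_f(\pm1)$ has dimension $47$. Consequently $\mathfrak g_f$ has no simple subalgebra of dimension at least $23$.*

*Proof.* The algebra $\mathfrak u$ is graded, contains $\mathfrak g_f(0)$, and maps onto $H$. The $H$-submodule $\mathfrak u\cap A$ of $O'$ is $0$, $kf$ or $A$. We must show that it is $A$.

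Write $f=f_1+f_2\in\mathfrak{sl}_5\oplus\mathfrak{sl}_4$. Up to dualising natural modules, two of the $Z$-weight spaces of $\mathfrak g$ are $V=k^5\otimes k^4$ and $V'=k^5\otimes\Lambda^2k^4$. The form $\kappa$ identifies their duals with the opposite weight spaces. Choose weight bases with $f_1v_i=v_{i+1}$ and $f_2w_j=w_{j+1}$, and put $u_j=f_2^j(w_0\wedge w_1)$. Set
$$a=\sum_{j=0}^3(-1)^jv_{4-j}\otimes w_j\in\mathfrak g_f(1),\qquad a'=\sum_{j=0}^4(-1)^jv_{4-j}\otimes u_j\in\mathfrak g_f(0).$$
Define homogeneous functionals $b\in V^*$ and $b'\in V'^*$ by
$$b(v_{3-j}\otimes w_j)=b'(v_{4-j}\otimes u_j)=(-1)^j,\qquad b'\big(v_2\otimes(w_1\wedge w_2-w_0\wedge w_3)\big)=0.$$
They vanish on the image of $f$, so $b\in\mathfrak g_f(1)$ and $b'\in\mathfrak g_f(0)$.

Both $[a,b]$ and $[[f_1,a'],b']$ lie in $\operatorname{Lie}M\cap\mathfrak g_f(2)=kf_1+kf_2$. Their coefficients are found by pairing with the root vectors $z$ acting as $v_4\mapsto v_3$ and as $w_2\mapsto w_1$, using $\kappa(z,[a,b])=b(za)$. The second root vector sends $u_1\mapsto u_0$ and $u_4\mapsto u_3$, and kills $u_2,u_3$. We obtain
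$$[a,b]=f_1-f_2,\qquad [[f_1,a'],b']=f_1-2f_2.$$
Since $[f_1-f_2,a']=2[f_1,a']$, both elements lie in $\mathfrak u$. Hence $f\in\mathfrak u$.

Suppose $\mathfrak u\cap A=kf$. As $\mathfrak{sl}_2$-modules, $\mathfrak u(3)\cong H_3$ and $\mathfrak u(2)\cong H_2\oplus kf$, since $H_2$ is the Steinberg module. As $\mathfrak u(1)=[\mathfrak u(-1),\mathfrak u(2)]$, the Jacobi identity gives
$$\mathfrak u(2)=[\mathfrak u(1),\mathfrak u(1)]\subseteq[\mathfrak u(-1),\mathfrak u(3)]+[\mathfrak u(0),\mathfrak u(2)].$$
The right side has no trivial composition factor, because $H_{-1}\otimes H_3\cong H_2\oplus H_0$. This contradiction gives $\dim\mathfrak u=23+24=47$.

Finally, a simple subalgebra $L\subseteq\mathfrak g_f$ maps injectively into $H$. If $\dim L\ge23$, it maps onto $H$. As $A\subseteq\mathfrak g(\ge2)$, the $23$-dimensional algebra $\operatorname{gr}L$ then contains $\mathfrak g_f(\pm1)$, which is impossible. ∎

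### 2.4. Triangular subalgebras

Call a restricted subalgebra $\mathfrak b$ *triangular* if $[\mathfrak b,\mathfrak b]$ consists of nilpotent elements. Every non-zero $\mathfrak b$-submodule of $\mathfrak g$ then contains a common eigenvector. Call $\mathfrak b$ *exotic* if it is triangular but lies in no Borel subalgebra.

By [P, §2.3], triangular subalgebras lie in Borel subalgebras for reductive groups with good characteristic, simply connected derived group and a non-degenerate invariant form. This covers every proper Levi subgroup of $G$. Projecting to a Levi factor shows that an exotic subalgebra lies in no proper parabolic subalgebra.

**Lemma 2.3.** *Let $\mathfrak b$ be exotic, and let $f\ne0$ satisfy $f^{[5]}=0$ and $[\mathfrak b,f]\subseteq kf$. Then $f$ has type $A_4+A_3$, and $\mathfrak N=\mathfrak b+\mathfrak N(\ge0)$.*

*Proof.* The first assertion follows from (N2). If the second fails, then $\mathfrak b=kd+\mathfrak b_0$, where $\mathfrak b_0=\mathfrak b\cap\mathfrak g(\ge0)$ and $d\in\mathfrak g(\ge-1)$. By the restricted PBW theorem, the $\mathfrak b$-module generated by $\mathfrak g(9)$ is
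$$\sum_{i=0}^4(\operatorname{ad}d)^i\mathfrak g(9)\subseteq\mathfrak g(\ge5).$$
It contains a common eigenvector $w$, and $(\operatorname{ad}w)^4=0$ by degrees. So $w^{[5]}=0$, and $w$ does not have type $A_4+A_3$ by (P1). This contradicts the first assertion applied to $w$. ∎

**Lemma 2.4.** *Let $\mathfrak e$ be exotic and abelian, with zero $p$-map. Then $\mathfrak e$ has dimension $3$ and is its own centraliser. Its normaliser acts on it with trace zero.*

*Proof.* Take $0\ne f\in\mathfrak e$. By Lemma 2.3, $\operatorname{gr}\mathfrak e\supseteq\mathfrak g_f(-1)\oplus kf$. By (4), $\operatorname{gr}\mathfrak c_{\mathfrak g}(\mathfrak e)$ lies in this same space. This proves the first sentence.

Let $z$ normalise $\mathfrak e$, and choose $f\in\mathfrak e$ to be an eigenvector of $\operatorname{ad}z$. Subtracting an element of $\mathfrak e$, we may assume $z\in\mathfrak N(\ge0)$. Its trace on $kf$ is $\operatorname{div}\bar z$. Its trace on $\mathfrak e/kf\cong\mathfrak N/\mathfrak N(\ge0)$ is $-\operatorname{div}\bar z$. ∎

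## 3. The Witt algebra is not maximal

**Lemma 3.1.** *Let $D\in\mathfrak g$ and write $z_i=(\operatorname{ad}D)^iz$. Let $v$ be a root element with $\kappa(v,D)=\kappa(v,v_4)=0$, and put $E=kv+k[v,v_3]$. Then every non-zero element of $E$ is a root element, and some non-zero $w\in E$ satisfies $[w,w_3]\in kw$.*

*Proof.* Take $v\in ke_\alpha$ and grade $\mathfrak g$ by the inner product with $\alpha$. Then $D$ has degrees at least $-1$. The degree $-1$ space is the $56$-dimensional module for the Levi subgroup of type $E_7$. By the description of its orbits [R], we may assume that the degree $-1$ part of $D$ is
$$e_{-\gamma_1}+\dots+e_{-\gamma_r},\qquad 0\le r\le4,$$
where the $\gamma_i$ are pairwise orthogonal roots with $(\gamma_i,\alpha)=1$.

The degree $2-j$ part of $v_j$ is $j!$ times a sum of non-zero root vectors, one for each root $\alpha-\sum_{i\in I}\gamma_i$ with $|I|=j$. So $\kappa(v,v_4)=0$ excludes $r=4$. If $r\le2$, then $v_3$ has non-negative degrees, so $[v,v_3]\in kv$ and we are done.

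Let $r=3$ and put $\beta=2\alpha-\gamma_1-\gamma_2-\gamma_3$. Then $E=ke_\alpha+ke_\beta$, with $(\alpha,\beta)=1$ and $(\beta,\gamma_i)=0$. The root subgroup $\mathrm{SL}_2$ for $\alpha-\beta$ is transitive on $E\setminus\{0\}$, which gives the first assertion.

Now grade by the inner product with $\alpha+\beta$. The top degree is $3$, with component $E$, and $D$ again has degrees at least $-1$. Hence $[w,w_3]\in E$ for all $w\in E$. The binary cubic form $w\mapsto w\wedge[w,w_3]\in\Lambda^2E$ has a non-trivial zero. ∎

*Proof of Theorem 1(a).* Suppose $W\cong W(1;1)$ is maximal. Then $W$ is self-normalising, hence restricted. Since $W$ and $\mathfrak g$ are simple,
$$\text{every subalgebra normalised by }W\text{ is }0,\ W\text{ or }\mathfrak g.\tag{5}$$
In particular, $W$ has no non-zero fixed vector in $\mathfrak g$.

Let $e_i=x^{i+1}\partial$, so that $[e_i,e_j]=(j-i)e_{i+j}$. Put $D=e_{-1}$, $z'=[D,z]$ and $z_i=(\operatorname{ad}D)^iz$. The span $\mathfrak b$ of $e_0,\dots,e_3$ is triangular.

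For $\lambda\in\mathbb F_5$, let $\Pi_\lambda$ be the space of $v\in\mathfrak g$ that commute with $e_1,e_2,e_3$ and satisfy $[e_0,v]=\lambda v$. A non-zero $v\in\Pi_\lambda$ generates the $W$-module $\langle v\rangle=\operatorname{span}(v_0,\dots,v_4)$. For $m\ge1$ we have $[e_m,v_j]\in kv_{j-m}$, with $v_i=0$ for $i<0$. The structure of restricted Verma modules ([C]; [HS, §2.3]) gives the following.

- For $\lambda=1,2,3$, the module $\langle v\rangle$ is simple of dimension $5$.
- For $\lambda=1$ it is not self-dual, so $\kappa$ vanishes on it.
- For $\lambda=4$, the vector $v_4$ is fixed by $W$. So $v_4=0$ and $\langle v\rangle$ is simple of dimension $4$.

**Step 1.** *Let $0\ne v\in\Pi_\lambda$ satisfy $[v,v_1]=0$, and put $u=[v,v_3]$. Then $0\neq u\in\Pi_{2\lambda-3}$, $[\langle v\rangle,\langle v\rangle]=\langle u\rangle$, and $\lambda\ne4$.*

Differentiating $[v,v_1]=0$ repeatedly gives
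$$[v,v_2]=0,\qquad u=-[v_1,v_2],\qquad [v,v_4]=2u'.\tag{6}$$
Thus $u\in\Pi_{2\lambda-3}$. By the Leibniz rule, $[v,\langle v\rangle]$ generates the module $[\langle v\rangle,\langle v\rangle]$, which is therefore $\langle u\rangle$. By (5), $\langle v\rangle$ is not abelian, so $u\ne0$. If $\lambda=4$, then $u\in\Pi_0$ and $u'=0$, so $u$ is fixed by $W$. This is impossible.

**Step 2.** *The subalgebra $\mathfrak b$ lies in a Borel subalgebra.*

Suppose not, and apply Lemma 2.3 with $f=e_3$. The values of $\bar e_0,\bar e_1,\bar e_2$ at the origin then span the tangent plane. The divergences of these fields are $3,0,0$.

First we show $\bar e_2(0)\ne0$. Suppose $\bar e_2(0)=0$. If $\bar e_2\neq0$, bracketing with a suitable element of $\bar{\mathfrak b}$ lowers its order of vanishing. This is impossible because $\bar{\mathfrak b}$ normalises $k\bar e_2$. So $e_2\in A\subseteq\mathfrak g(\ge2)$. Now $[D,f]=4e_2$ and (P1) give $D\in\mathfrak g(\ge-1)$. Then $3e_1=[D,e_2]\in\mathfrak g(\ge1)$, so $\bar e_1(0)=0$ too. This contradicts the spanning property.

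Next let $z$ commute with $e_2$ and $e_3$, and have $e_0$-weight $i$. The fields $\bar z$ and $\bar e_2$ commute and preserve $\omega$, so $\omega(\bar z,\bar e_2)$ is constant. Applying $\bar e_0$ multiplies this function by $3+i+2=i$. So it vanishes when $i\ne0$. As $\bar e_2(0)\ne0$, we obtain
$$\bar z\in O\bar e_2\quad\text{if } i\ne0.\tag{7}$$
This applies to $z=e_1$. Hence $\bar e_0(0)$ and $\bar e_2(0)$ are linearly independent. Put
$$a=\bar e_2^{\,4}\big(1-(\bar e_0-3)^4\big)(x^4y^4).$$
By this independence, $a$ has non-zero constant term. Since $\bar e_0^{\,5}=\bar e_0$ and $\bar e_2^{\,5}=0$, we have $\bar e_0(a)=(3+8)a=a$ and $\bar e_2(a)=0$. Also $a\in\bar e_2(O)\subseteq O'=A$. By (3) and (7), $a\in\Pi_4$.

The element $a_1=[D,a]$ commutes with $e_2,e_3$ and has weight $3$. So (7) and (3) give $[a_1,a]=0$. This contradicts Step 1.

**Step 3.** *The element $e_3$ is a root element.*

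By Step 2, the highest root vector of some Borel subalgebra lies in some $\Pi_\lambda$. (This way of producing root elements appears in [P, §2.4].) Let $v\in\Pi_\lambda$ be any root element.

By (2), $[v,v_1]=cv$ with $c=2\kappa(v,D)$. Suppose $c\ne0$. Then $\lambda=1$. Differentiating gives $[v,v_2]=cv_1$, so $[v,[v,v_2]]=c^2v$ and $\kappa(v,v_2)\ne0$. But $\kappa$ vanishes on $\langle v\rangle$. So $c=0$, and Step 1 applies to $v$.

Put $q=\kappa(v,v_4)$. If $q\ne0$, then $\lambda=2$ by weights, so $u\in\Pi_1$ and $\kappa$ vanishes on $\langle u\rangle$. By (6) and (2),
$$0=4\kappa(u',u')=\kappa([v,v_4],[v,v_4])=2q^2.$$
So $q=0$ in all cases, and Lemma 3.1 shows that $u$ is a root element.

Thus the set of $\lambda$ for which $\Pi_\lambda$ contains a root element is stable under $\lambda\mapsto2\lambda-3$. It omits $4$ by Step 1. Since $0\mapsto2\mapsto1\mapsto4$, we must have $\lambda=3$.

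Now $kv+ku\subseteq\Pi_3$, so Lemma 3.1 gives a root element $w\in\Pi_3$ with $[w,w_3]\in kw$. By Step 1, $\langle w\rangle$ is a subalgebra. By (5) it equals $W$, so $w\in ke_3$.

**Step 4.** *A dimension count gives a contradiction.*

Let $T=[e_3,\mathfrak g]$. It has dimension $58$ and contains both $e_3$ and $e_3'$. By the Leibniz rule,
$$[\mathfrak b,\mathfrak g]\subseteq T+T'+T''+T''',$$
and the right side has dimension at most $58+3\cdot57=229$. As $\Pi_0=[\mathfrak b,\mathfrak g]^\perp$, we get $m:=\dim\Pi_0\ge19$.

The map $z\mapsto z'$ sends $\Pi_0$ injectively into $\Pi_4$. By Step 1, the homogeneous quadratic map $\Pi_4\to\Pi_2$, $v\mapsto[v,v_1]$, has no non-trivial zero. Hence $\dim\Pi_2\ge\dim\Pi_4\ge m$.

Let $U_4$ and $U_2$ be the modules generated by $[D,\Pi_0]$ and $\Pi_2$. They are direct sums of at least $m$ simple modules, of dimensions $4$ and $5$ respectively. The sum $\Pi_0+U_4+U_2$ is direct, since these simple modules contain no non-zero $\mathfrak b$-fixed vector.

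The module $U_4$ has no zero weight, so $U_4^\perp$ contains $\Pi_0$. Being a submodule, $U_4^\perp$ then contains $U_4$. It also contains $U_2$, since simple modules of different dimensions are orthogonal. Therefore
$$248=\dim U_4+\dim U_4^\perp\ge4m+(m+4m+5m)\ge266,$$
a contradiction. ∎

## 4. A specialisation theorem

Let $K$ be an algebraic closure of $k((s))$, with valuation ring $R$ and maximal ideal $\mathfrak m$. The next lemma is a form of the semistable reduction principle of Mumford and Seshadri.

**Lemma 4.1.** *Let $V$ be a finite-dimensional $G$-module and let $z\in V_K$. Either some $G(K)$-conjugate of $z$ lies in $V_R$, or there is $0\ne\pi\in\mathfrak m$ such that some conjugate of $\pi z$ lies in $V_R$ and reduces to a point outside the null cone.*

*Proof.* First suppose $F(z)\in R$ for all $F\in k[V]^G$. Let $z$ be defined over a finite extension of $k((s))$, with valuation ring $R_0=k[[t]]$. Let $J\subset R_0\otimes k[V]$ be the prime ideal of functions vanishing on $G(K)z$.

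If $J+(t)=(1)$, geometric reductivity [MFK, Appendix 1] gives an element $1+tF\in J$ with $F\in R_0\otimes k[V]^G$. Evaluating at $z$ gives a contradiction. So the integral flat $R_0$-scheme defined by $J$ has non-empty special fibre. By the existence of quasi-sections [EGA, §14.5], it has an $R$-point whose generic point lies in any prescribed dense open subset. Take that subset to be the orbit of $z$. This gives a conjugate of $z$ in $V_R$.

Otherwise, take homogeneous generators $F_j$ of $k[V]^G$ of positive degree. Choose $\pi\in\mathfrak m$ so that all $F_j(\pi z)$ lie in $R$ and one is a unit. Apply the first case to $\pi z$. ∎

**Lemma 4.2.** *A proper subalgebra $\mathfrak k\subset H$ of codimension at most $3$ is either $H_{(0)}$ or the sum of $H_{(1)}$ and a Borel subalgebra of $H_0$. In the second case, some element of $\mathfrak k$ has non-zero trace on $H/\mathfrak k$.*

*Proof.* If $\operatorname{gr}\mathfrak k$ contains $H_{-1}$, it contains none of $H_1,\dots,H_5$, since otherwise it would contain $H_1$ and equal $H$. If its degree $-1$ part is a line, say $kP$, it contains none of $Q,Q^2,Q^3,Q^4$. Both cases force codimension at least $4$.

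So $\mathfrak k\subseteq H_{(0)}$, with codimension at most $1$. If $\operatorname{gr}\mathfrak k\supseteq H_0$, the simplicity of the modules $H_i$ gives $\mathfrak k=H_{(0)}$. Otherwise we are in the second case, and a coroot of $H_0$ has trace $\pm2$ on $H/\mathfrak k$. ∎

**Proposition 4.3.** *Let $\mathcal L\subset\mathfrak g_K$ be a finitely generated $R$-submodule, closed under the bracket and the $p$-map. Suppose that $\Gamma=\mathcal L/\mathfrak m\mathcal L$ is isomorphic to a subalgebra of $W(2;\underline1)$ containing $H$ as an ideal. Then some $G(K)$-conjugate of $\mathcal L$ lies in $\mathfrak g_R$, and $\mathfrak g$ has a restricted subalgebra isomorphic to $H$.*

*Proof.* Suppose that no conjugate lies in $\mathfrak g_R$. Apply Lemma 4.1 to a basis of the free module $\mathcal L$, viewed as a point of $\mathfrak g_K^n$. After conjugation, $\pi\mathcal L\subseteq\mathfrak g_R$, and its reduction $\mathfrak e\subseteq\mathfrak g$ is spanned by a tuple outside the null cone.

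We have $[\pi\mathcal L,\pi\mathcal L]\subseteq\pi\mathfrak g_R$ and $(\pi\mathcal L)^{[5]}\subseteq\pi^4\mathfrak g_R$. So $\mathfrak e$ is abelian with zero $p$-map. A tuple of nilpotent elements in a Borel subalgebra lies in the null cone. Hence $\mathfrak e$ is exotic, and Lemma 2.4 applies.

**Step 1: two filtrations.** Fix compatible powers $\pi^a$ for $a\in\mathbb Q$, and put $\mathcal L^a=\mathcal L\cap\pi^a\mathfrak g_R$. Let $\Gamma^a$ be the image of $\mathcal L^a$ in $\Gamma$. Let $\Lambda_a$ be the reduction of $\pi^{-a}\mathcal L^a$ in $\mathfrak g$.

By elementary divisors, $\mathcal L$ has a basis $\pi^{a_i}m_i$ in which the $m_i$ are part of a basis of $\mathfrak g_R$. Then $\Gamma^a$ is spanned by the images of the $\pi^{a_i}m_i$ with $a_i\ge a$, and $\Lambda_a$ by the images of the $m_i$ with $a_i\le a$.

Since $[\mathcal L^a,\mathcal L^b]\subseteq\mathcal L^{a+b}$, both are Lie algebra filtrations, and there are isomorphisms
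$$\Gamma^a/\Gamma^{>a}\cong\Lambda_a/\Lambda_{<a}\tag{8}$$
compatible with brackets. The subalgebra $\Lambda=\bigcup_a\Lambda_a$ of $\mathfrak g$ has dimension $\dim\Gamma\le27$.

We have $\Lambda_{<-1}=0$ and $\Lambda_{-1}=\mathfrak e$. So $\Lambda_{<0}$ centralises $\mathfrak e$, and $\Lambda_0$ normalises it. By Lemma 2.4, $\Lambda_{<0}=\mathfrak e$, and $\Lambda_0/\mathfrak e$ embeds in $\mathfrak{sl}(\mathfrak e)$. By (8), $\Gamma^0$ has codimension $3$ in $\Gamma$. It acts on $\Gamma/\Gamma^0$ with trace zero, and the kernel of this action is the nilpotent algebra $\Gamma^{>0}$.

**Step 2: the position of $H$.** As $H$ is simple and does not embed in $\mathfrak{sl}_3$, it is not contained in $\Gamma^0$. If $H\cap\Gamma^0$ had codimension $3$ in $H$, then $H/(H\cap\Gamma^0)=\Gamma/\Gamma^0$, and the trace condition would contradict Lemma 4.2. Hence $H\cap\Gamma^0=H_{(0)}$.

Since $[\Gamma,H_{(1)}]\subseteq H_{(0)}$ and $H_0$ acts faithfully on $H/H_{(0)}$, we get $H\cap\Gamma^{>0}=H_{(1)}$. Moreover $H_1\cap\Gamma^{>1}=0$, because
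$$[H_{-1},H_1\cap\Gamma^{>1}]\subseteq H_0\cap\Gamma^{>0}=0.$$
So the $4$-dimensional simple $H_0$-module $H_1$ is a composition factor of (8) for some $0<a\le1$.

Let $\mathfrak s\subseteq\Lambda_0$ be the preimage of $H_0\subseteq\Lambda_0/\mathfrak e$. The $H_0$-module $\mathfrak e\cong\Gamma/\Gamma^0$ has composition factors of dimensions $2$ and $1$, and the Casimir operator splits it. So $\mathfrak s$ centralises some non-zero $f\in\mathfrak e$.

By Lemma 2.3, $f$ has type $A_4+A_3$. In its $\tau$-grading, $\mathfrak s=\mathfrak e+\mathfrak s_0$ with $\mathfrak s_0=\mathfrak s\cap\mathfrak g(\ge0)$. In particular $\mathfrak s_0$ maps onto $H_0$.

Consider the $\mathfrak s_0$-module map $\operatorname{ad}f:\Lambda_1\to\Lambda_0$. Its source has a $4$-dimensional composition factor. The composition factors of its target occur in $\mathfrak e\oplus\mathfrak{gl}(\mathfrak e)$, so they have dimension at most $3$. Therefore the kernel $V=\Lambda_1\cap\mathfrak g_f$ has a $4$-dimensional composition factor.

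**Step 3: the contradiction.** The subalgebra $\operatorname{gr}(\Lambda\cap\mathfrak g_f)$, formed with the $\tau$-grading, contains $\mathfrak g_f(-1)$. It also contains $\mathfrak g_f(0)$, because $\mathfrak s_0$ acts as $\mathfrak{sl}_2$ on $\mathfrak e/kf\cong\mathfrak g_f(-1)$. Its dimension is at most $27$, and $\mathfrak g_f(1)$ is a simple $\mathfrak g_f(0)$-module. By Lemma 2.2, its degree $1$ part is zero.

Also $(\operatorname{ad}\mathfrak e)^3V\subseteq\Lambda_{-2}=0$. So all third-order partial derivatives kill $\operatorname{gr}V$. A homogeneous element of $\operatorname{gr}V$ of degree at least $2$ therefore has zero image in $W(2;\underline1)$. As an element of $A=O'$, it is a homogeneous polynomial of degree at most $2$.

Thus every homogeneous component of $\operatorname{gr}V$ has dimension at most $3$. The filtration $V\cap\mathfrak g(\ge i)$ is $\mathfrak s_0$-stable, so this contradicts Step 2.

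**Step 4: the embedding.** We may now assume $\mathcal L\subseteq\mathfrak g_R$. Reduction gives a restricted homomorphism $\Gamma\to\mathfrak g$. As $H$ has zero centraliser in $\Gamma$, the $p$-map of $\Gamma$ restricts to the usual one on $H$.

Lift $PQ\in H$ to $h\in\mathcal L$. Then $\operatorname{ad}h$ has a unit eigenvalue on $K\mathcal L$, and hence on $\mathfrak g_K$. So the reduction of $h$ in $\mathfrak g$ is non-zero, and the simple algebra $H$ embeds. ∎

## 5. There are no Hamiltonian subalgebras

**Proposition 5.1.** *The algebra $\mathfrak g$ has no restricted subalgebra isomorphic to $H$.*

*Proof.* Suppose that a restricted embedding $\rho:H\to\mathfrak g$ exists.

**Step 1: making the embedding bigraded.** Every point in the closure of the orbit $G\rho\subset\operatorname{Hom}_k(H,\mathfrak g)$ is a restricted homomorphism. It is non-zero because $\rho(PQ)$ is not nilpotent. So we may assume that $G\rho$ is closed.

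Let a $2$-dimensional torus $T$, with basic characters $\mu,\nu$, act by automorphisms on $H$ so that $P^iQ^j$ has weight
$$(1-j)\mu+(1-i)\nu.\tag{9}$$
For $t\in T(K)$, Proposition 4.3 applies to $\rho t(H\otimes R)$. Hence $F(\rho t)\in R$ for every $G$-invariant polynomial $F$ over $k$. A Laurent polynomial over $k$ that maps $T(K)$ into $R$ is constant.

So the closed orbits of the maps $\rho t$, for $t\in T(k)$, have the same invariants and therefore coincide. The group $\{(g,t):\operatorname{Ad}g\circ\rho=\rho t\}$ thus maps onto $T$, and so does one of its maximal tori. Identify $H$ with $\rho(H)$. We obtain a torus $S\subset G$ acting on $H$ with the weights (9), where $\mu,\nu$ are linearly independent.

Put $e=P$ and $d=Q$. Then $e^{[5]}=0$, both $d$ and $P^4$ lie in $\mathfrak g_e$, and up to non-zero scalars
$$e=(\operatorname{ad}e)^4(PQ^4),\qquad e=(\operatorname{ad}d)^3(P^4),\qquad d=(\operatorname{ad}e)^3(Q^4).\tag{10}$$
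Take $M,Z,\tau$ for $e$ as in §2.2. Since $Z\tau(k^\times)$ is a maximal torus of $N_G(ke)$, we may choose them so that $S\subseteq Z\tau(k^\times)$.

**Step 2: $e$ and $d$ have type $A_4+A_3$.** By symmetry it suffices to treat $e$. If the claim fails, Lemma 2.1 shows that $e$ has type $A_3$, $A_4$ or $2A_3$, and $\mathfrak g_e\subseteq\mathfrak g(\ge0)$ by (N2).

The middle equation in (10) forces $d$ to have a non-zero component of degree $0$, since otherwise $e\in\mathfrak g(\ge3)$. Choose a $Z$-weight space $V$ onto which this component projects non-trivially. Its $Z$-weight is non-zero because $\nu\ne0$. The last equation in (10) gives
$$0\ne w\in V\cap\mathfrak g(-6)\quad\text{with}\quad(\operatorname{ad}e)^4w=0.$$

The space $V$ is a simple minuscule module for the derived group of $M$ [ABS]. So it is a tensor product of exterior powers of natural modules. In type $2A_3$ it is not $\Lambda^2k^4\otimes\Lambda^2k^4$. The weights of that module have squared length $2$, so the corresponding roots would be trivial on $Z$.

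The $\tau$-weights of $\Lambda^jk^n$ begin at $-j(n-j)$ and all have the same parity. Hence, up to dualising factors, $V$ is $\Lambda^2k^5$ or $k^4\otimes k^4$, and $w$ is a lowest weight vector. But in Jordan bases,
$$e^4(v_0\wedge v_1)=3v_1\wedge v_4+2v_2\wedge v_3\ne0,$$
$$e^4(v_0\otimes w_0)=4v_1\otimes w_3+6v_2\otimes w_2+4v_3\otimes w_1\ne0.$$
This contradiction proves the claim.

**Step 3: $H$ centralises an element of type $A_4+A_3$.** Now $\dim Z=1$, so $S=Z\tau(k^\times)$. Let $X,Y$ be a weight basis of $\mathfrak g_e(-1)$, with weights $\xi,\eta$. By (P1), these weights are independent and $\mu=-\xi-\eta$.

The operators $\operatorname{ad}X$ and $\operatorname{ad}Y$ commute and are nilpotent. By (4), every weight of $\mathfrak g_e$ therefore has the form
$$\theta-i\xi-j\eta,\qquad\theta\in\{\xi,\eta,\mu\},\quad i,j\ge0.$$
So it equals $a\xi+b\eta$ for integers with $a\le1$, $b\le1$ and $a+b\le1$.

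Write $\nu=a\xi+b\eta$. The weight of $P^4\in\mathfrak g_e$ is
$$\mu-3\nu=(-1-3a)\xi+(-1-3b)\eta,$$
so $a,b\ge0$. Hence $\nu\in\{\xi,\eta\}$, and we may take $d=Y$.

Let $\mathfrak c$ be the centraliser in $\mathfrak g$ of $H_{-1}=ke+kd$. By (4), its weights have the form $\theta-i\xi$, with $\theta$ as above and $i\ge0$. Assign degree $-1$ to both $\mu$ and $\nu$. Then $H_n$ has degree $n$ and $\xi$ has degree $2$. The part of $\mathfrak c$ of degree at least $2$ is exactly $kX$.

The perfect algebra $H_0$ normalises $\mathfrak c$ and preserves degrees, so $[H_0,X]=0$. It follows that $[H_1,X]\subseteq\mathfrak c$. This space has degree $3$, so it is zero. Therefore $H\subseteq\mathfrak g_X$.

But $X$ is $C$-conjugate to $Y=d$, so it has type $A_4+A_3$. This contradicts Lemma 2.2. ∎

There are three simple Hamiltonian algebras of dimension at most $25$, namely
$$H,\qquad H(2;\underline1;\Phi(\tau))^{(1)},\qquad H(2;\underline1;\Phi(1)).$$
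Their dimensions are $23,24,25$. Each is a subalgebra $L\subset W(2;\underline1)$ with $H\subseteq\operatorname{gr}L\subseteq H(2;\underline1)$ [S, Ch. 6].

**Proposition 5.2.** *None of these three algebras embeds in $\mathfrak g$.*

*Proof.* Suppose that $L$ does. Among the simple subgroups $G_1\le G$ given by connected subdiagrams of the Dynkin diagram, choose one of least rank such that $L$ embeds in $\mathfrak g_1=\operatorname{Lie}G_1$. Projecting to Levi factors shows that $L$ lies in no proper parabolic subalgebra of $\mathfrak g_1$.

Also, $L$ does not embed in $\mathfrak{pgl}_5$, whose derived algebra is classical of dimension $23$. In particular $G_1$ does not have type $A_4$.

We claim that the centraliser of $L$ in $\mathfrak g_1$ is zero. Otherwise this restricted subalgebra contains some $z\ne0$ with $z^{[5]}=z$ or $z^{[5]}=0$. If $G_1\ne G$, then $5$ is very good for $G_1$, so the centraliser of $z$ lies in a proper parabolic subalgebra. If $G_1=G$, the same holds with two exceptions.

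- The element $z$ has type $A_4+A_3$. Lemma 2.2 excludes this.
- The element $z$ is toral, and the roots vanishing on it have rank $8$. They span a sublattice of index divisible by $5$, so they form a system of type $2A_4$. Then $L$ embeds in $\mathfrak{pgl}_5$, which is impossible.

This proves the claim. The $p$-closure of $L$ in $\mathfrak g$ is therefore isomorphic, through its action on $L$, to the $p$-closure of $\operatorname{ad}L$ in $\operatorname{Der}L$. The same holds for the $p$-closure $\hat L$ of $L$ in $W(2;\underline1)$, where $L$ also has zero centraliser. So $\hat L$ embeds in $\mathfrak g$ as a restricted subalgebra.

Let $\hat L_{(i)}$ be the filtration induced from $W(2;\underline1)$. It satisfies $[\hat L_{(i)},\hat L_{(j)}]\subseteq\hat L_{(i+j)}$ and $\hat L_{(i)}^{[5]}\subseteq\hat L_{(5i)}$. Hence the Rees lattice
$$\mathcal L=\sum_{i\ge-1}s^{-i}R\,\hat L_{(i)}\subset\mathfrak g_K$$
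is closed under the bracket and the $p$-map. Its reduction is $\operatorname{gr}\hat L\subseteq W(2;\underline1)$. This contains $\operatorname{gr}L$ as an ideal, and hence also $H=(\operatorname{gr}L)^{(2)}$.

Proposition 4.3 now gives a restricted copy of $H$ in $\mathfrak g$, contradicting Proposition 5.1. ∎

## 6. Completion of the proofs

*Proof of Theorem 1(b).* Let $L\subset\mathfrak g$ be simple and non-classical. By the classification [PSt, S], if $\dim L<124$ then $L$ is one of the following:

- $W(1;1)$ or $W(1;2)$;
- one of the three algebras in Proposition 5.2;
- $W(2;\underline1)$ or $H(2;(1,2))^{(2)}$.

The last two contain $H$. So Proposition 5.2 leaves only $W(1;1)$ and $W(1;2)$.

Suppose $\dim L\ge124$. We show that $L$ is restrictable. Since $L$ is simple, $\kappa|_L$ is non-degenerate or zero. Let $z\in L$, and note that $z^{[5]}$ normalises $L$.

If $\kappa|_L$ is non-degenerate, write $z^{[5]}=a+b$ with $a\in L$ and $b\in L^\perp$. Then $[b,L]\subseteq L\cap L^\perp=0$, so $(\operatorname{ad}_Lz)^5=\operatorname{ad}_La$.

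If $\kappa|_L=0$, then $L=L^\perp$ by dimension. Since $\kappa(z^{[5]},[L,L])=\kappa([z^{[5]},L],L)=0$, we get $z^{[5]}\in L$.

The only restricted non-classical simple algebras with $124\le\dim L<248$ are $K(3;\underline1)$ and the Melikyan algebra $M(1,1)$. Both contain $W(2;\underline1)$. For $M(1,1)$ this is part of its construction. For $K(3;\underline1)$, with contact form $dt-y\,dx$, take the generating functions $a(x,t)+y\,b(x,t)$, which give the prolongations of the vector fields in $x,t$. So both algebras contain $H$, contradicting Proposition 5.2. ∎

*Proof of Theorem 2.* For good $p$, all assertions follow from [HS] and the equality $\operatorname{Der}W(1;1)=W(1;1)$. It remains to treat $(E_8,5)$, where part (a) is Theorem 1(b) together with Purslow's example.

Let $\mathfrak h$ be a maximal subalgebra with non-classical simple socle $L$. Then $\mathfrak h$ is restricted and $L\subseteq\mathfrak h\subseteq\operatorname{Der}L$. If $L\cong W(1;1)$, then $\mathfrak h=L$, contradicting Theorem 1(a). So $L\cong W(1;2)$.

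This algebra is not restrictable and has codimension $1$ in its derivation algebra [S, §§7.1–7.2]. Hence $\mathfrak h\cong\operatorname{Der}W(1;2)$, which is not simple. Such a maximal subalgebra exists by [Pu]. This proves (b) and (c). ∎
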